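# A short proof of the balanced Courtade–Kumar and symmetrized Li–Médard inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that dictators maximize the symmetric $q$-stability among balanced Boolean functions, for all $q\in[1,2]$ and all correlations $\rho\in[0,1]$. The proof combines the logarithmic Sobolev inequality with one test function, $\sqrt2\tanh(z/\sqrt2)$. It uses no computer calculation, no induction on the dimension, and no division into cases according to the function or the noise level.

## 1. The result and earlier work

Expectations on $\{\pm1\}^n$ are uniform. Write $\chi_S=\prod_{i\in S}x_i$ and $f=\sum_S\hat f(S)\chi_S$. The noise operator is $T_\rho f=\sum_S\rho^{|S|}\hat f(S)\chi_S$. Equivalently, it averages $f$ over independent flips of the coordinates, each with probability $(1-\rho)/2$. For $t\in[-1,1]$ and $q>1$, put

$$
\Phi_q(t)=\frac{\left(\frac{1+t}2\right)^q+\left(\frac{1-t}2\right)^q-1}{q-1},
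\qquad
\Phi_1(t)=\frac{1+t}2\ln\frac{1+t}2+\frac{1-t}2\ln\frac{1-t}2 .
$$

These functions are even and strictly increasing on $[0,1]$, and $\Phi_1'=\operatorname{artanh}$. The quantity $\mathbb E\,\Phi_q(T_\rho f)$ is the symmetric $q$-stability of $(1+f)/2$ in the sense of [1]. For a dictator $f=\pm x_i$ it equals $\Phi_q(\rho)$.

**Theorem.** *Let $f:\{\pm1\}^n\to\{\pm1\}$ satisfy $\mathbb Ef=0$. For all $q\in[1,2]$ and $\rho\in[0,1]$,*

$$\mathbb E\,\Phi_q(T_\rho f)\le\Phi_q(\rho).$$

The case $q=1$ is the balanced Courtade–Kumar conjecture [2]. The case $1<q<2$ is the symmetrized Li–Médard conjecture [3]. Barnes and Özgür [4] showed that the two are equivalent.

**Earlier work.** Samorodnitsky [5] proved the case $q=1$ for small $\rho$. The main results of Yu [1, Theorems 1.5 and 1.6], obtained with computer assistance, give the theorem for $\rho\le0.914$, and for all $\rho$ when $1.36\le q<2$.

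In 2026 the Courtade–Kumar conjecture was proved in full, including for unbalanced functions, in several ways.

- Chen, Gohari, Javanmard, Lin, Mirrokni, Nair and Woodruff [6] use a computer-verified Bellman inequality.
- Ky and Tran [7] combine local and spectral estimates with scalar certificates, over six ranges of $\rho$.
- Mahdavifar and Beirami [8] combine monotone rearrangement, a local entropy comparison, Fourier analysis and log-Sobolev estimates for pivotal sets.
- OpenAI [9] gives two proofs that use induction on the dimension to establish stronger inequalities.
- Kramer and Saglam [10] give the simplest earlier proof I know. They prove a mean-dependent strengthening by induction. Several comparison lemmas reduce the induction step to a two-variable "three-bit lemma", which needs a further chain of coefficient estimates. Assuming balance does not shorten this induction, since restrictions of a balanced function need not be balanced.

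The range of $q$ has since been extended to $[1/2,9]$; see [11, 12].

**What is new.** The contribution is the proof. It gives both main theorems of [1] and removes their restrictions on $\rho$ and $q$. Like those theorems, and unlike [6–10], it treats balanced functions only.

The new step is to bound, from above and below, the variance of one explicit function of $T_\rho f$. For this function the two-point inequality factorizes and follows from Cauchy–Schwarz. What remains is one-variable calculus, given in full in Section 4.

Differentiating the entropy in $\rho$ is the approach of Chen, Gohari and Nair [13]. Excluding a positive gap through its derivative is also used in [7, 8]. Lemma 1 is a weighted form of Talagrand's $L^1$–$L^2$ inequality [14]; see [15] for an earlier log-Sobolev approach to inequalities of this kind.

The only non-elementary input is the logarithmic Sobolev inequality ([16]; see also [17, Chapter 10]). It states that if $j:\{\pm1\}^n\to\mathbb R$ and $\mathbb Ej^2=1$, then

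$$\mathbb E[j^2\ln j^2]\le2\sum_S|S|\,\hat j(S)^2.\tag{LS}$$

## 2. A weighted Poincaré inequality

Let $\partial_iU=\sum_{S\ni i}\hat U(S)\chi_{S\setminus\{i\}}$. This is half the difference of the two values of $U$ on an edge in direction $i$.

**Lemma 1.** *Let $V:\{\pm1\}^n\to(0,\infty)$ satisfy $\mathbb Ee^{2V-2}\le1$, and let $V_i$ be the average of $V$ over the $i$-th coordinate. For every $U:\{\pm1\}^n\to\mathbb R$,*

$$\operatorname{Var}U\le\sum_i\mathbb E\,\frac{(\partial_iU)^2}{V_i}.$$

*Proof.* Suppose $\mathbb Ej^2=1$. Young's inequality $ab\le a\ln a-a+e^b$, with $a=j^2$ and $b=2V-2$, gives $\mathbb E[(2V-2)j^2]\le\mathbb E[j^2\ln j^2]$. By (LS) and homogeneity, every $j$ therefore satisfies

$$\mathbb E[Vj^2]\le\sum_S(1+|S|)\,\hat j(S)^2.\tag{1}$$

Put

$$j_i=\sum_{S\ni i}\frac{\hat U(S)}{|S|}\chi_{S\setminus\{i\}},\qquad w_i=\sum_{S\ni i}\frac{\hat U(S)^2}{|S|}.$$

Then $\mathbb E[j_i\,\partial_iU]=w_i$. Since $j_i$ does not depend on $x_i$, (1) gives $\mathbb E[V_ij_i^2]=\mathbb E[Vj_i^2]\le w_i$. Hence

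$$\mathbb E\,\frac{(\partial_iU)^2}{V_i}\ge\mathbb E\big[2j_i\,\partial_iU-V_ij_i^2\big]\ge w_i .$$

Finally, $\sum_iw_i=\operatorname{Var}U$. ∎

## 3. Proof of the theorem

Define

$$u(z)=\sqrt2\tanh\frac z{\sqrt2},\qquad\kappa(z)=\frac{u(z)^2}{z\tanh z},\qquad\kappa(0)=1.$$

The function $u$ is odd, and $\kappa$ is even and positive. The next two lemmas do not involve the cube. They are proved in Section 4.

**Lemma 2.** *For all real $a,b$,*

$$(u(a)-u(b))^2\le\frac{\kappa(a)+\kappa(b)}2\,(a-b)(\tanh a-\tanh b).$$

**Lemma 3.** *Let $Z$ be a real random variable with finitely many values. Suppose $r>0$ satisfies $\mathbb E\,\Phi_1(\tanh Z)=\Phi_1(\tanh r)$. Then:*

*(a)* $\ \mathbb E[u(Z)\tanh Z]\ge u(r)\tanh r$;

*(b)* $\ \mathbb E\exp\big(2\kappa(Z)/\kappa(r)-2\big)\le1$;

*(c)* $\ \mathbb E\,\Phi_q(\tanh Z)\le\Phi_q(\tanh r)$ *for* $1<q\le2$.

*Proof of the theorem.* Equality holds at $\rho=0$ and $\rho=1$. For $0<\rho<1$, let $g=T_\rho f$. Then $|g|<1$, $g\not\equiv0$ and $\mathbb Eg=0$. Parseval's identity gives $\mathbb Eg^2\le\rho^2$.

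Put $Z=\operatorname{artanh}g$, and define $r>0$ by $\Phi_1(\tanh r)=\mathbb E\,\Phi_1(g)$. Differentiating the Fourier expansion of $g$ gives

$$J:=\rho\,\frac d{d\rho}\,\mathbb E\,\Phi_1(T_\rho f)=\sum_S|S|\,\hat g(S)\hat Z(S)=\sum_i\mathbb E[\partial_ig\,\partial_iZ].$$

Take $U=u(Z)$ and $V=\kappa(Z)/\kappa(r)$. Lemma 2, applied to the two values of $Z$ on an edge, says that

$$(\partial_iU)^2\le\kappa(r)\,V_i\;\partial_ig\,\partial_iZ .$$

By Lemma 3(b) we may apply Lemma 1, so $\operatorname{Var}U\le\kappa(r)J$. Now use Lemma 3(a), followed by Cauchy–Schwarz and $\mathbb Eg=0$:

$$(u(r)\tanh r)^2\le(\mathbb E[Ug])^2\le\operatorname{Var}U\cdot\mathbb Eg^2\le\kappa(r)J\rho^2 .$$

Since $u(r)^2=\kappa(r)\,r\tanh r$, we obtain

$$\rho^2J\ge r\tanh^3r.\tag{2}$$

The gap $D(\rho)=\mathbb E\,\Phi_1(T_\rho f)-\Phi_1(\rho)$ is continuous on $[0,1]$ and vanishes at both ends. Wherever $D(\rho)>0$ we have $\tanh r>\rho$, and then (2) gives

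$$D'(\rho)=\frac J\rho-\operatorname{artanh}\rho\ge r\,\frac{\tanh^3r}{\rho^3}-\operatorname{artanh}\rho>0 .$$

So $D$ cannot have a positive maximum. This proves the case $q=1$, that is, $\tanh r\le\rho$.

For $1<q\le2$, Lemma 3(c) now gives $\mathbb E\,\Phi_q(g)\le\Phi_q(\tanh r)\le\Phi_q(\rho)$. ∎

## 4. Proofs of Lemmas 2 and 3

### 4.1. Preliminaries

"Increasing" and "decreasing" are meant weakly, and on $(0,\infty)$. For a positive function $F$, write $\operatorname{el}F=zF'(z)/F(z)$. This operation turns products into sums, and $F$ is increasing exactly when $\operatorname{el}F\ge0$. Put

$$\sigma(z)=\frac{\sinh z}z,\qquad \ell(z)=\operatorname{el}\sigma=z\coth z-1=\sum_{k\ge1}\frac{2z^2}{z^2+k^2\pi^2}.$$

The last expression, the classical partial fraction expansion, shows that

$$\ell(z)/z^2\ \text{ is decreasing.}\tag{3}$$

We also use the *quotient rule* of Biernacki and Krzyż [18]. Let $P=\sum a_kz^{2k}$ and $Q=\sum b_kz^{2k}$ be entire, with $b_k>0$ and $a_k/b_k$ increasing in $k$. Then $P/Q$ is increasing, because

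$$z(P'Q-PQ')=2\sum_{k>l}(k-l)(a_kb_l-a_lb_k)z^{2k+2l}\ge0 .$$

Throughout, write

$$\xi=\frac z{\sqrt2},\qquad\tau=\tanh\xi,\qquad\delta(z)=1-\frac1{\sigma(\sqrt2z)}=1-\frac{\xi}{\sinh\xi\cosh\xi}.$$

Since $\operatorname{el}\tanh z=1/\sigma(2z)$, we have

$$\gamma(z):=-\operatorname{el}\kappa=1+\frac1{\sigma(2z)}-\frac2{\sigma(\sqrt2z)}=2\delta(z)-\delta(\sqrt2z).$$

We claim that

$$\gamma/\delta\ \text{ is increasing,}\qquad\text{and}\qquad0\le\gamma\le\delta\le\tau^2.\tag{4}$$

With $y=\sqrt2z$ we have $\operatorname{el}\delta=\ell(y)/(\sigma(y)-1)$. This is decreasing, by (3) and because $(\sigma(y)-1)/y^2$ is increasing. Hence $\delta(\sqrt2z)/\delta(z)$ is decreasing. Its limit at $0$ is $2$, since $\delta(z)\sim z^2/3$. It is at least $1$, since $\delta$ is increasing. Thus $\gamma/\delta$ is increasing and lies in $[0,1]$. Finally, $\xi\ge\tanh\xi$ gives $\delta\le1-1/\cosh^2\xi=\tau^2$. This proves (4).

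In particular, $\kappa$ is decreasing and $0<\kappa\le1$.

### 4.2. Proof of Lemma 2

Assume $d=|a-b|>0$. The identity $\tanh a-\tanh b=\sinh(a-b)/(\cosh a\cosh b)$ gives

$$
\frac{(u(a)-u(b))^2}{(a-b)(\tanh a-\tanh b)}
=\frac{\sigma(d/\sqrt2)^2}{\sigma(d)}\cdot\frac{\cosh a}{\cosh^2(a/\sqrt2)}\cdot\frac{\cosh b}{\cosh^2(b/\sqrt2)} .
$$

The first factor is increasing in $d$, since $2\ell(d/\sqrt2)-\ell(d)\ge0$ by (3). The other two factors are even, as is $\kappa$. So it suffices to treat pairs $(a,-b)$ with $a,b\ge0$. For these,

$$
\begin{aligned}
(u(a)+u(b))^2&\le\big(a\kappa(a)+b\kappa(b)\big)(\tanh a+\tanh b)\\
&\le\frac{\kappa(a)+\kappa(b)}2\,(a+b)(\tanh a+\tanh b).
\end{aligned}
$$

The first step is Cauchy–Schwarz, using $u(a)^2=a\kappa(a)\tanh a$. The second holds because $(a-b)(\kappa(a)-\kappa(b))\le0$. ∎

### 4.3. Proof of Lemma 3

All three parts use the tangent-line proof of Jensen's inequality. Let $\psi(z)=\Phi_1(\tanh z)$, so that $\psi'(z)=z/\cosh^2z$. For a smooth even function $A$, put $R=A'/\psi'$. Suppose that

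$$R(z)\le R(r)\ \text{ for }0<z<r,\qquad R(z)\ge R(r)\ \text{ for }z>r.\tag{5}$$

Then the even function $A-R(r)\psi$ attains its minimum at $r$. Since $\mathbb E\psi(Z)=\psi(r)$, it follows that $\mathbb EA(Z)\ge A(r)$. Condition (5) holds in particular when $R$ is increasing.

**(a)** For $A(z)=u(z)\tanh z$, differentiation gives

$$R(z)=\frac{\sigma(2z)+\sigma(\sqrt2z)}{\frac12\big(1+\cosh(\sqrt2z)\big)}.$$

The ratio of the coefficients of $z^{2k}$ in the numerator and denominator is $2$ for $k=0$, and $2(2^k+1)/(2k+1)$ for $k\ge1$. This sequence, $2,2,2,\frac{18}7,\frac{34}9,\dots$, is increasing. By the quotient rule, so is $R$.

**(b)** Take $A(z)=-\exp(2\kappa(z)/\kappa(r)-2)$. Write $K=1/\kappa$, which is increasing. Using $\kappa'=-\gamma\kappa/z$, we find

$$R(z)=2K(r)e^{2K(r)}\cdot G(z)\cdot e^{2(1-\kappa(z))(K(z)-K(r))},
\qquad G(z)=\frac{\gamma\,\kappa\,e^{-2K}\cosh^2z}{z^2}.$$

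The last factor of $R$ is at most $1$ for $z\le r$ and at least $1$ for $z\ge r$. Since $G\ge0$, condition (5) follows if $G$ is increasing. Write

$$G=\frac\gamma\delta\cdot\frac{\delta\cosh\xi}{z^2}\cdot H,\qquad H=\frac{\kappa\,e^{-2K}\cosh^2z}{\cosh\xi}.$$

We show that each of these three nonnegative factors is increasing. For the first, this is (4).

The second factor equals

$$\frac12\cdot\frac{(\sigma(2\xi)-1)/\xi^2}{\sigma(\xi)}.$$

Its coefficient ratios $4^{k+1}/\big((2k+2)(2k+3)\big)$ are increasing, so the quotient rule applies.

For the third factor, use $2K=z\tanh z/\tau^2$, then (4) and $z\tanh z\ge\sqrt2\,\xi\tau\ge\frac75\xi\tau$:

$$
\operatorname{el}H=z\tanh z\Big(2-\frac\gamma{\tau^2}\Big)-\gamma-\xi\tau
\ \ge\ \frac95\,\xi\tau-\delta\Big(1+\frac{7\xi}{5\tau}\Big).
$$

The right side, multiplied by $20\sinh^2\xi\cosh\xi$, equals

$$
\begin{aligned}
&36\xi\sinh^3\xi-4(\sinh\xi\cosh\xi-\xi)(5\sinh\xi+7\xi\cosh\xi)\\
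&\qquad=2\xi\sinh3\xi-5\cosh3\xi-14\xi\sinh\xi+(28\xi^2+5)\cosh\xi\\
&\qquad=\sum_{m\ge0\text{ even}}\Big[(2m-15)3^{m-1}+28m^2-42m+5\Big]\frac{\xi^m}{m!}.
\end{aligned}
$$

The bracket equals $0,0,96,32$ for $m=0,2,4,6$. For $m\ge8$ it is positive, since $2m>15$ and $28m^2>42m$. Hence $\operatorname{el}H\ge0$.

**(c)** Take $A(z)=-\Phi_q(\tanh z)$ and $p=q-1\in(0,1]$. Since $(1\pm\tanh z)/2=e^{\pm z}/(2\cosh z)$,

$$-R(z)=\frac{q\,\sigma(pz)}{(2\cosh z)^p},\qquad\operatorname{el}(-R)=\ell(pz)-pz\tanh z .$$

For $y>0$ we have $\ell(y)=y\tanh y-1+1/\sigma(2y)\le y\tanh y$. Therefore $\ell(pz)\le pz\tanh z$, and $R$ is increasing. ∎

This completes the proof of the theorem.

## 5. Two remarks

Neither remark is used above.

**The choice of $\sqrt2$.** Suppose we take $u(z)=\tanh(\beta z)/\beta$ instead. Expanding at $0$ shows that the monotonicity of $\sigma(\beta d)^2/\sigma(d)$, used in Lemma 2, requires $\beta^2\ge\frac12$. The monotonicity of $R$ in Lemma 3(a) requires $\beta^2\le\frac12$.

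**Local optimality.** Yu also shows that dictators are local maximizers for general strictly convex $\Phi$ [1, Theorem 4.5]. The Taylor argument of [1, Remark 4.3] already gives this, without its assumption that $\Phi''$ is bounded.

Let $\Phi$ be continuous and strictly convex on $[-1,1]$ and twice differentiable on $(-1,1)$. Fix $0<\rho<1$. There is a constant $C>0$ such that

$$\Phi(t+y)\le\Phi(t)+\Phi'(t)y+Cy^2\qquad(t=\pm\rho,\ |t+y|\le1).$$

This follows from Taylor's theorem for small $y$, and from the boundedness of $\Phi$ otherwise.

Suppose $f=x_1+w$ is balanced and Boolean, with $\Pr[w\ne0]=\varepsilon$. Then $\mathbb ET_\rho w=0$ and $\mathbb E[x_1T_\rho w]=-2\rho\varepsilon$. The hypercontractive inequality $\|T_\rho w\|_2\le\|w\|_{1+\rho^2}$ [17, Chapter 9] gives

$$\mathbb E\,\Phi(T_\rho f)-\mathbb E\,\Phi(\rho x_1)\le-\rho\big(\Phi'(\rho)-\Phi'(-\rho)\big)\varepsilon+4C\varepsilon^{2/(1+\rho^2)}.$$

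The right side is negative for all small $\varepsilon>0$, uniformly in $n$.
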